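\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{\mathbb R}
\def\Sp{\mathbb S}
\def\E{\mathbb E}
\def\Om{\Omega}
\def\F{\mathcal F}
\def\Hs{\mathcal H}
\def\V{\mathcal V}
\def\one{\mathbf 1}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Reg}{Reg}

\title{Singular sets of Faber-Krahn minimizers in a Riemannian manifold:\\
optimal size and generic regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

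\begin{abstract}
We consider the domains of given volume that minimize the first Dirichlet eigenvalue in a closed Riemannian manifold of dimension $n$. Their boundary is known to be smooth outside a set of dimension at most $n-7$. We prove that this set is $(n-7)$-rectifiable and has finite $(n-7)$-dimensional upper Minkowski content. This is optimal: every closed connected manifold of dimension $n\geq7$ carries a smooth metric for which the minimizer is unique and is singular along a submanifold of dimension $n-7$. We then show that for a generic metric, even within a fixed conformal class, all minimizers of a given volume are smooth if $n\leq 8$, and have a singular set of dimension strictly less than $n-8$ if $n\geq9$.

\medskip
{\it Keywords:} Shape optimization, first eigenvalue, one-phase free boundaries, singular set, rectifiability, generic regularity.
\end{abstract}

\section{Introduction and main results}

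Let $(M,g)$ be a smooth, closed and connected Riemannian manifold of dimension $n$, and let $\lambda_1(\Om)$ be the first Dirichlet eigenvalue of the Laplace-Beltrami operator in $\Om\subset M$. For $0<m<\vol_g(M)$, a {\it Faber-Krahn minimizer} of volume $m$ is a solution $\Om^*$ of
\begin{equation}\label{eq:pb}
FK(g,m)=\min\{\lambda_1(\Om)\;;\;\Om\subset M\text{ open},\ \vol_g(\Om)=m\}.
\end{equation}

Lamboley and Sicbaldi \cite{LS} proved that minimizers exist, and that $\partial\Om^*$ consists of a smooth hypersurface and a closed set $\Sigma_{sing}$ with $\Hs^s(\Sigma_{sing})=0$ for all $s>n-k^*$. Here $k^*$ is the first dimension in which the Alt-Caffarelli functional $\int|\nabla v|^2+\one_{v>0}$ of \cite{AC} has a non-flat homogeneous minimizer. De Silva and Jerison \cite{DJ} showed that $k^*\leq7$, Jerison and Savin \cite{JS} that $k^*\geq5$, and the recent preprint \cite{OAI} that $k^*=7$. So the best general result we know of says that $\Sigma_{sing}$ is empty for $n\leq6$, finite for $n=7$, and of dimension at most $n-7$ beyond.

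Three questions remain. What happens at the endpoint $s=n-7$? Do singularities really occur in problem \eqref{eq:pb}? Can they be removed by perturbing the metric? For the isoperimetric problem, whose critical dimension is $8$, singular solutions were constructed by Niu \cite{Niu}, and generic smoothness in the critical dimension was proved by Marshall-Stevens, Niu and Parise \cite{MNP}.

From now on $n\geq7$. Our first two results settle the first two questions.

\begin{theorem}[Regularity]\label{th:reg}
For every metric $g$ and every Faber-Krahn minimizer $\Om^*$, the set $\Sigma_{sing}$ is $(n-7)$-rectifiable, and there is $C$ such that for all $r>0$ and $x\in M$
\[
\vol_g\big(\{d_g(\cdot,\Sigma_{sing})<r\}\big)\leq Cr^7,\qquad
\Hs^{n-7}\big(\Sigma_{sing}\cap B^g_r(x)\big)\leq Cr^{n-7}.
\]
\end{theorem}

\begin{theorem}[Existence of singular minimizers]\label{th:ex}
Let $Y\subset M$ be a closed connected submanifold of dimension $n-7$ with trivial normal bundle, and let $m>0$. There is a smooth metric on $M$ for which the Faber-Krahn minimizer of volume $m$ is unique and satisfies $\Sigma_{sing}=Y$.
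\end{theorem}

Every $M$ contains such a $Y$: a point if $n=7$, a small sphere otherwise. The third result involves a dimensional constant $\gamma_n>0$, defined in \eqref{eq:gamma}.

\begin{theorem}[Generic regularity]\label{th:gen}
Let $m>0$. Let $\mathcal G$ be either the set of all smooth metrics on $M$ of volume larger than $m$, or its intersection with a conformal class, with the $C^\infty$ topology.
\begin{enumerate}
\item If $n<8+\gamma_n$, in particular if $n=7$ or $8$, then for $g$ in an open dense subset of $\mathcal G$ every Faber-Krahn minimizer of volume $m$ has smooth boundary.
\item Otherwise, for $g$ in a residual subset of $\mathcal G$, every Faber-Krahn minimizer of volume $m$ satisfies $\dim_{\Hs}\Sigma_{sing}\leq n-8-\gamma_n$.
\end{enumerate}
\end{theorem}

\begin{remark}
One would like generic smoothness in every dimension, and we do not prove it. Dimension $9$ would follow from $\gamma_9>1$, but the value of $\gamma_n$ is an open question of \cite{FY2}. The numerical computations of \cite{FY2} for the cone of \cite{DJ} indicate that $\gamma_n<2$, so dimension $10$ should need another method.
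\end{remark}

\begin{remark}
We use \cite{OAI} only for the value of $k^*$. Without it, Theorems \ref{th:reg} and \ref{th:gen} hold with $k^*$ and $k^*+1$ in place of $7$ and $8$, and Theorem \ref{th:ex} is unchanged.
\end{remark}

We now describe the proofs and what they owe to earlier work.

\medskip
\noindent{\bf About Theorem \ref{th:reg}.} For the Euclidean Alt-Caffarelli functional, the corresponding statement is due to Edelen and Engelstein \cite{EE}, who follow Naber and Valtorta \cite{NV}. From these papers we take the estimate of second moments by the drop of a monotone quantity (Lemma \ref{lem:moment}). We replace their covering argument and discrete Reifenberg theorem by a short computation of entropy along the heat flow. The identities behind it are classical in information theory \cite{GSV,Vil}.

\medskip
\noindent{\bf About Theorem \ref{th:ex}.} The singularity is modelled on the cone of \cite{DJ}. That cone minimizes a different functional, with fixed boundary values. We have to include the eigenvalue term exactly, and to exclude all competitors in a closed manifold. Related results for the area are due to Smale \cite{Sm} and Niu \cite{Niu}. Our construction uses the axial symmetry of the cone to reduce to a weighted problem on a surface, where the weights can be chosen freely.

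\medskip
\noindent{\bf About Theorem \ref{th:gen}.} Fern\'andez-Real and Yu \cite{FY1,FY2} obtained bounds of the same form for the Euclidean Alt-Caffarelli functional, along increasing families of boundary data, following ideas of \cite{HS,FRS,CMS}. Section \ref{ssect:mono} adapts their argument. It needs ordered minimizers, while \eqref{eq:pb} has no boundary data and no comparison principle. We overcome this in two steps. First, near its singular set a minimizer solves the penalized problem {\it exactly}, with the Lagrange multiplier as coefficient (Proposition \ref{prop:pen}). The penalization in \cite{LS} is only asymptotic, and quasi-minimality is raised there as a question. Second, the minimizers for a suitable finite-dimensional family of conformal metrics split into one-parameter families that are ordered near the singular set (Proposition \ref{prop:red}).

\medskip
\noindent{\bf Description of the paper.} Section \ref{sect:not} collects notation and known results. Theorems \ref{th:ex}, \ref{th:reg} and \ref{th:gen} are proved in Sections \ref{sect:ex}, \ref{sect:reg} and \ref{sect:gen}, which are independent of each other.

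\section{Basic notations and known results}\label{sect:not}

Given $g$ and $\lambda>0$, we write $\Om_v=\{v\neq0\}$ and
\[
B(v,w)=\int_M g(\nabla v,\nabla w)-\lambda vw,\qquad B(v)=B(v,v),\qquad L(v)=B(v)+\vol_g(\Om_v).
\]
We add the subscript $g$ when needed. A {\it minimizer} is a pair $(g,u)$, where $u\geq0$ is the first eigenfunction of a Faber-Krahn minimizer, scaled so that the positive Lagrange multiplier of \cite[Sections 4.4, 4.5]{LS} equals $1$. We then take $\lambda=\lambda_1(\Om_u)$ and $m=\vol_g(\Om_u)$. Thus $u$ is stationary for $L$ under inner variations,
\begin{equation}\label{eq:min}
B(v)\geq0=B(u)\quad\text{whenever }\vol_g(\Om_v)\leq m,
\end{equation}
and, in the viscosity sense,
\begin{equation}\label{eq:fb}
\Delta_gu+\lambda u=0\ \text{ in }\Om_u,\qquad|\nabla u|=1\ \text{ on }\partial\Om_u.
\end{equation}
We denote by $\Reg(u)$ and $\Sigma(u)$ the regular and singular parts of $\partial\Om_u$. On $\Reg(u)$ we set $\nu=\nabla u$ and $H=-\nabla^2u(\nu,\nu)$. We use the following facts.

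\begin{itemize}
\item[(P1)] The constraint $\vol_g(\Om)\leq m$ is saturated \cite[Section 3.1]{LS}. Hence $\Om_u$ is connected and $FK(g,\cdot)$ is strictly decreasing. Moreover $FK$ is continuous in $(g,m)$: lower semicontinuity follows from compactness in $H^1$, and upper semicontinuity from deforming a minimizer by a flow.

\item[(P2)] The function $u$ is Lipschitz and non-degenerate, and $\Om_u$ and its complement satisfy density estimates \cite[Sections 4.3, 4.6, 4.8]{LS}. If $u$ minimizes $L$ in all balls of radius $r_0$, the proofs give constants depending only on $r_0$ and on bounds for $g$, $\lambda$ and $\|u\|_{L^2}$.

\item[(P3)] For $y\in\partial\Om_u$ and small $r$, the Weiss energy $\phi_y(r)$ is bounded and
\[
\phi_y'(r)\geq2r^{-n-2}\int_{\partial B^g_r(y)}(r\partial_ru-u)^2-Cr,
\]
with constants that depend on $g$, $\lambda$ and the Lipschitz constant of $u$ \cite[Section 4.9]{LS}.

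\item[(P4)] Let $u_{x,r}(z)=u(\exp_x(rz))/r$. If $x_j\in\partial\Om_u$ and $r_j\to0$, a subsequence of $u_{x_j,r_j}$ converges to a global minimizer of the Alt-Caffarelli functional. The convergence holds locally uniformly, in $H^1_{loc}$, and in the Hausdorff sense for the free boundaries. If $x_j$ is constant, the limit is $1$-homogeneous. See \cite[Section 4.10]{LS}, where the fixed center is needed only for homogeneity.

\item[(P5)] Suppose that solutions of \eqref{eq:fb}, with converging $\lambda$ and smoothly converging metrics, converge locally uniformly, together with their free boundaries. Then the convergence is smooth up to the boundary near each regular point of the limit. This follows from the flatness theorem \cite{DS} and from \cite{KN}, as in \cite[Section 4.11]{LS}.
\end{itemize}

A {\it singular cone} is a nonzero, non-flat, $1$-homogeneous global minimizer $U$ of the Alt-Caffarelli functional in $\R^n$. Blow-ups at singular points are singular cones, and singular cones form a compact set \cite{Vel}. Since $k^*=7$, the {\it spine} of $U$, that is, its space of directions of invariance, has dimension at most $n-7$. The set $\Om_U$ is connected, and two ordered singular cones coincide \cite[Lemma 4.1 and its proof]{FY1}. Define
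\[
-\Lambda(U)=\inf\left\{\int_{\Om_U\cap\Sp^{n-1}}|\nabla f|^2-\int_{\Reg(U)\cap\Sp^{n-1}}Hf^2\;;\;
f\in C_c^\infty(\Sp^{n-1}\setminus\Sigma(U)),\ \int_{\Om_U\cap\Sp^{n-1}}f^2=1\right\}.
\]
Fern\'andez-Real and Yu \cite{FY2} proved that the infimum $\Lambda_n$ of $\Lambda(U)$ over singular cones is positive. Stability gives $\Lambda_n\leq(n-2)^2/4$. We define $\gamma_n\in(0,\frac{n-2}2]$ by
\begin{equation}\label{eq:gamma}
\gamma_n(n-2-\gamma_n)=\Lambda_n.
\end{equation}

\section{Existence of singular minimizers}\label{sect:ex}

The construction has two large parameters $\kappa$ and $R$ and a small parameter $\lambda$, chosen in this order. All constants are independent of $\lambda$.

\subsection{The local model}

A {\it weight} on a surface is a pair $(A,\rho)$, given in coordinates by a symmetric matrix and a function, which transform so that
\[
\F(v)=\int A\nabla v\cdot\nabla v+\rho\,(\one_{v>0}-\lambda v^2)
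\]
is independent of the coordinates. It is {\it adapted} to a function $t$ if
\begin{equation}\label{eq:adapt}
\dv(A\nabla t)+\lambda\rho t=0,\qquad A\nabla t\cdot\nabla t=\rho\ \text{ on }\{t=0\}.
\end{equation}
These conditions are linear in $(A,\rho)$. For $v\geq0$ put
\[
\iota=\one_{v>0}-\one_{t>0},\qquad\Theta=v^2-2tv+t_+^2=\one_{v>0}(v-t)^2-t^2\iota\geq0.
\]
For an adapted weight, expanding the squares shows that the integrands of $\F(v)$ and $\F(t_+)$ differ by $e(v)+2\dv((v-t_+)A\nabla t)$, where
\begin{equation}\label{eq:excess}
e(v)=\one_{v>0}\,A\nabla(v-t)\cdot\nabla(v-t)+(\rho-A\nabla t\cdot\nabla t)\,\iota-\lambda\rho\,\Theta.
\end{equation}
We also note that
\begin{equation}\label{eq:theta}
\nabla\Theta=2\,\one_{v>0}(v-t)\nabla(v-t)-2t\iota\nabla t.
\end{equation}

Let $U$ be the minimizing cone of \cite{DJ} in $\R^7=\R^6\times\R$. It depends only on $(s,z)=(|x'|,x_7)$, which ranges in the half-plane $P=\{s\geq0\}$, and it is positive in a sector $\{|z|<c_*s\}$. We continue $U$ harmonically across the two boundary rays. Let $\psi(s)$ be the radial solution in $\R^6$ of $\Delta\psi=\lambda/\psi$ with $\psi(0)=1$. It is a smooth function of $\lambda s^2$, so $\psi\to1$ smoothly on compact sets as $\lambda\to0$. Set
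\[
t=U/\psi,\qquad(A^0,\rho^0)=(s^5\psi^2I,\ s^5).
\]
This weight is adapted to $t$. With $w=\psi v$ we have in $\R^7$
\[
\psi^2|\nabla v|^2-\lambda v^2=|\nabla w|^2-\dv(w^2\nabla\psi/\psi).
\]
The minimality of $U$ among axially symmetric functions therefore gives
\begin{equation}\label{eq:model}
\F^0(v)-\F^0(t_+)\geq0\quad\text{if $v\geq0$ and $v-t_+$ has compact support in $P$.}
\end{equation}

Let $y$ be the $6$-homogeneous primitive of the closed form $s^5(U_s\,dz-U_z\,ds)$. The map $(U,y)$ has Jacobian $s^5|\nabla U|^2>0$ and turns dilations into the maps $(a,b)\mapsto(ra,r^6b)$. On the spaces of orbits it induces a local diffeomorphism between closed intervals that sends endpoints to endpoints. So it is a diffeomorphism from the closed sector minus the origin onto a closed half-plane minus the origin.

Put $\varrho=\max(t,|y|)$. It follows that for some fixed $\delta\in(0,1)$ and all small $\lambda$, the functions $(t,y)$ are coordinates on a neighborhood of $\{t\geq-\delta,\ 1\leq\varrho\leq6\}$. Join the two ends of the arc $\{t\geq-\delta,\ \varrho=1\}$ to the axis $\{s=0\}$ by arcs outside the closed sector. Together with a segment of the axis, these three arcs bound a compact set $P_0\subset P$ containing the origin. We identify these objects for different $\lambda$ by diffeomorphisms that tend to the identity.

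\subsection{Construction of the metric}

Let $T=1/\lambda$. Take the cylinder $\{(t,y)\}=[-\delta,T]\times\R/20\mathbb Z$, with $|y|\leq10$. Replace $\{\varrho<1\}$ by $P_0$, and collapse the circle $\{t=T\}$ to a point. This gives a disc $S$, on which we build an adapted weight from two pieces.

Let $\omega(y)\in[0,1]$ be smooth, equal to $0$ for $|y|\leq1$ and to $1$ for $|y|\geq2$. Let $k(t)$ be smooth, equal to $0$ for $t\leq1$ and to $10$ for $t\geq2$. Put
\[
\tilde\omega=\omega(y-k(t)),\qquad Z=\partial_t+k'\partial_y,\qquad F(t)=\exp\Big(-\lambda\int_0^t\tau e^{-\tau}d\tau\Big),
\]
and, with respect to $dt\,dy$,
\[
A^1=F\,(\omega\,\partial_t\otimes\partial_t+\tilde\omega\,Z\otimes Z)+(\omega+\tilde\omega)\,\partial_y\otimes\partial_y,\qquad
\rho^1=Fe^{-t}(\omega+\tilde\omega).
\]
Since $\dv(\tilde\omega Z)=0$, this weight is adapted. It extends by zero to $P_0$, and $A^1$ is uniformly positive definite on $\{\varrho\geq2\}$.

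Next let $\chi$ be a cut-off function equal to $1$ on $P_0\cup\{\varrho\leq4\}$ and to $0$ on $\{\varrho\geq5\}$. Let $E$ solve $\partial_tE+\lambda te^{-t}E=-A^0\nabla t\cdot\nabla\chi$ with $E(0,y)=0$. Then
\[
(A^2,\rho^2)=\chi\,(A^0,\rho^0)+E\,(\partial_t\otimes\partial_t,\ e^{-t})
\]
is adapted, and equals $(A^0,\rho^0)$ on $P_0\cup\{\varrho\leq4\}$. The function $E$ is bounded, and $E/F$ depends only on $y$ for $t\geq5$. For $\kappa$ large,
\[
(A,\rho)=(A^2,\rho^2)+\kappa\,(A^1,\rho^1)
\]
is adapted, and positive off the axis. For $t\geq5$ the matrix $A$ is diagonal, $A^{tt}=\varpi(y)F$ and $\rho=\varpi(y)Fe^{-t}$, with $\varpi>0$.

We modify this weight on the {\it cap} $\{t>T-2\}$. Let $b$ be smooth and nondecreasing, with $b(\tau)=\tau$ for $\tau\leq\frac12$ and $b(\tau)=1$ for $\tau\geq1$. Set
\[
\hat F=F\,b(T-t),\qquad A^{tt}=\varpi\hat F,\qquad\rho=-\varpi\hat F'/(\lambda t),
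\]
which preserves \eqref{eq:adapt}. Interpolate $A^{yy}$, keeping it positive, so that on the {\it core} $\{t>T-\frac12\}$ it equals $(F(T)\ell/4\pi)^2/(\varpi\hat F)$, where $\ell=\int\varpi\,dy$. In the polar coordinates $\big(\sqrt{T-t},\ \frac{2\pi}\ell\int_0^y\varpi\big)$ the weight is then smooth at $t=T$. In these coordinates, uniformly in $\lambda$, the matrix $A$ is elliptic on the cap, and $\rho$ is bounded above on the cap and bounded below on the core.

Let $W$ be $S\times\Sp^5\times Y$, with the spheres over the axis collapsed to points. The disc $S$ embeds in $P$ by a map that is the identity on $P_0$ and meets the axis nowhere else. So $W$ embeds in $\R^7\times Y$, and hence in a tubular neighborhood of $Y$ in $M$. Fix a metric $g_Y$ on $Y$ and define
\[
g_1=\rho A^{-1}+(\det A)^{1/5}g_{\Sp^5}+g_Y.
\]
Over $P_0$ this is
\[
\psi^{-2}(|dx'|^2+dz^2)+\frac{\psi^{4/5}-\psi^{-2}}{|x'|^2}\big(|x'|^2|dx'|^2-(x'\cdot dx')^2\big)+g_Y,
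\]
which is smooth because $\psi(0)=1$. We extend $g_1$ to $M$ so that, outside $\{t>6\}$, it converges smoothly to a metric as $\lambda\to0$. For $v\geq0$ supported in $W$,
\begin{equation}\label{eq:slice}
L_{g_1}(v)=\int_{\Sp^5\times Y}\F(v(\cdot,\theta))\,d\theta+\int_W|\nabla_\theta v|^2_{g_1}.
\end{equation}
Let $u=t_+$, extended by zero, and let $\Om=\Om_u$. By \eqref{eq:adapt}, $u$ is a positive eigenfunction of $\Om$ with eigenvalue $\lambda$. The set $\overline\Om$ lies in the interior of $W$, and the volume $m_1$ of $\Om$ stays bounded as $\lambda\to0$. The boundary $\partial\Om$ is smooth except along $\{0\}\times Y=Y$, where its tangent cone is not flat.

\subsection{Minimality among functions supported in \texorpdfstring{$W$}{W}}

We denote by $\mathcal C\subset W$ the set lying over the core.

\begin{lemma}\label{lem:W}
For $\kappa$ large and then $\lambda$ small, there is $c>0$ with the following property. If $0\leq v\in H^1(M)$ is supported in $W$ and $\int_{\mathcal C}(v-u)=0$, then
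\[
L_{g_1}(v)\geq L_{g_1}(u)+c\int_{\mathcal C}(v-u)^2.
\]
\end{lemma}

\begin{proof}
We first work with a slice $v=v(\cdot,\theta)$. It vanishes on $\{t=-\delta\}$. Let $e^i$ be the expression \eqref{eq:excess} for $(A^i,\rho^i)$, and put
\[
d(v)=\one_{v>0}|\nabla(v-t)|^2+\min(|t|,1)\,|\iota|+e^{-t}\Theta,\qquad
D=\int_{\{\varrho>2,\ t<T-2\}}d(v)\,dt\,dy.
\]
In Steps 1 and 2 the constants do not depend on $\kappa$.

\smallskip
\noindent{\bf Step 1: the added weight is coercive.} Consider an integral curve of $\partial_t$ on which $\omega\neq0$, or of $Z$ on which $\tilde\omega\neq0$. Parametrize it by $t\in[-\delta,T-2]$ and let
\[
J=\int\one_{v>0}(v'-1)^2+\min(|t|,1)\,|\iota|\,dt.
\]
Since $\Theta(-\delta)=0$, \eqref{eq:theta} and Gronwall's lemma give $\Theta\leq CJ$ for $t\leq1$. For $t\geq1$ we have $\Theta=(v-t)^2$, and the integrand of $J$ equals $((v-t)')^2$. Hence $\Theta\leq C(2+t)J$ everywhere, and $\int e^{-t}\Theta\leq CJ$.

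Moreover $(e^{-t}-1)\iota\geq c\min(|t|,1)|\iota|$. So for small $\lambda$ each curve contributes at least $cJ$ to $\int e^1(v)$, multiplied by its constant value of $\omega$ or $\tilde\omega$. Adding the term in $v_y^2$, we get
\begin{equation}\label{eq:coer}
\int_{\{t<T-2\}}e^1(v)\geq cD.
\end{equation}

\noindent{\bf Step 2: a competitor for the model.} Choose $r\in(2,3)$ such that $v$ is $H^1$ on the arc $\Gamma=\{\varrho=r\}$ and $\int_\Gamma d(v)\leq CD$. Let $\eps=\max_\Gamma(t-v)_+$. By \eqref{eq:theta}, $\eps^2\leq\max_\Gamma\Theta\leq CD$.

Let $\eta$ be a cut-off function equal to $1$ for $\varrho\leq3$ and to $0$ for $\varrho\geq4$. Put $\tilde v=v$ on the side of $\Gamma$ containing $P_0$, and
\[
\tilde v=\max\big\{\min(v,\ \eta v+(1-\eta)t),\ \ t-\eps\eta,\ \ 0\big\}\quad\text{on }\{r\leq\varrho\leq4\}.
\]
The last expression equals $v$ on $\Gamma$, equals $t_+$ on $\{\varrho=4\}$, and vanishes on $\{t=-\delta\}$. So $\tilde v$ extends by $t_+$ to a competitor in \eqref{eq:model}.

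It lies between $v$ and $t_+$, so $|\iota|$ does not increase when $v$ is replaced by $\tilde v$. Where $\tilde v>0$, either $\tilde v-t=-\eps\eta$, or $v>0$ and $\tilde v-t$ is one of $v-t$ and $\eta(v-t)$. Thus $d(\tilde v)\leq C(d(v)+\eps^2)$. Since $\rho^0-A^0\nabla t\cdot\nabla t=O(|t|)$, we obtain $\int_{\{r<\varrho<4\}}e^0(\tilde v)\leq CD$. For the same reason $e^2(v)\geq-Cd(v)$ on $\{\varrho>2,\ t<T-2\}$.

\smallskip
\noindent{\bf Conclusion.} The divergence terms for $v$ and $\tilde v$ give the same flux through $\Gamma$. Hence
\[
\F(v)-\F(u)=\big[\F^0(\tilde v)-\F^0(t_+)\big]-\int_{\{r<\varrho<4\}}e^0(\tilde v)
+\int_{\{\varrho>r,\,t<T-2\}}e^2(v)+\kappa\int_{\{t<T-2\}}e^1(v)+\int_{\rm cap}e(v).
\]
By \eqref{eq:model} and \eqref{eq:coer}, this is at least $(c\kappa-C)D+\int_{\rm cap}e(v)$. We fix $\kappa\geq C/c$.

On the cap, with $h=v-u$, we have $\one_{v=0}\leq h^2/t^2\leq\lambda h^2$, and so
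\[
e(v)=A\nabla h\cdot\nabla h-\rho\one_{v=0}-\lambda\rho h^2\geq A\nabla h\cdot\nabla h-2\lambda\rho h^2.
\]
Insert this in \eqref{eq:slice}. The positive terms control the full gradient of $h$ on $\mathcal C$, and its gradient along $S$ over the whole cap. As $\mathcal C$ is connected and $\int_{\mathcal C}h=0$, the Poincar\'e inequality shows that they control the $L^2$ norm of $h$ over the cap, uniformly in $\lambda$. The lemma follows for small $\lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{th:ex}}

Choose a smooth open set $O$ such that $\overline O\cap\overline\Om=\emptyset$ and $M\setminus O$ lies in the interior of $W$. Let $\zeta$ be a cut-off function supported in $W$ and equal to $1$ on $M\setminus O$. Let $\beta$ be a smooth nonincreasing function of the distance to $O$, equal to $1$ on $O$ and supported in a thin neighborhood of $\overline O$ that misses $\overline\Om$. We take
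\[
g=\Psi^2g_1,\qquad\Psi=1+R\beta.
\]
Let $0\leq v\in H^1(M)$ satisfy $\vol_g(\Om_v)\leq m_1$. With integrals computed for $g_1$,
\[
L_g(v)\geq L_{g_1}(\zeta v)-C\int_O(|\nabla v|^2+v^2)+\int_M(\Psi^{n-2}-1)|\nabla v|^2-\lambda\int_M(\Psi^n-1)v^2,
\]
where $C$ does not depend on $R$. Since $\vol_{g_1}(\Om_v\cap O)\leq m_1R^{-n}$, for large $R$ the function $v$ vanishes on half of each component of $O$. Hence
\begin{equation}\label{eq:poinc}
\int_Ov^2\leq C\int_O|\nabla v|^2.
\end{equation}
We fix $R$ so that half of $\int(\Psi^{n-2}-1)|\nabla v|^2$ absorbs the integral over $O$. As $\beta$ is monotone, integration along the normals to $\partial O$ and \eqref{eq:poinc} give $\int\beta v^2\leq C\int\beta|\nabla v|^2$. So for small $\lambda$ the other half absorbs the last term, and $L_g(v)\geq L_{g_1}(\zeta v)$. Since $L_{g_1}(u)=m_1\geq\vol_g(\Om_v)$, Lemma \ref{lem:W} yields
\begin{equation}\label{eq:final}
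B_g(v)\geq c\int_{\mathcal C}(v-u)^2\quad\text{if }\int_{\mathcal C}v=\int_{\mathcal C}u.
\end{equation}

If instead $v=0$ on $\mathcal C$, then $\int v^2\leq C\int|\nabla v|^2$ for the metric $g$, with $C$ independent of $\lambda$. Outside $\{t>6\}$ this follows from \eqref{eq:poinc}. On $\{6<t<T-2\}$ it follows by integrating in $t$, because $\rho\leq Ce^{-t}$ and $A^{tt}\geq c$. Over the cap it is the Poincar\'e inequality. So in this case $B_g(v)>0$ for small $\lambda$, unless $v=0$.

Now let $v\geq0$ be the eigenfunction of a Faber-Krahn minimizer of volume $m_1$ for $g$. Comparison with $\Om$ gives $B_g(v)\leq0$. So $v$ does not vanish identically on $\mathcal C$, and we can scale it to apply \eqref{eq:final}. Then $v$ has eigenvalue $\lambda$ and equals $u$ on $\mathcal C$. By unique continuation, $v=u$ on the component of $\Om\cap\Om_v$ containing $\mathcal C$. By continuity this component is closed in both connected sets $\Om$ and $\Om_v$, so $\Om_v=\Om$. Finally, multiplying $g$ by a constant turns $m_1$ into $m$. \qed

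\section{Regularity}\label{sect:reg}

Let $(g,u)$ be a minimizer, $\Sigma=\Sigma(u)$ and $k=n-7$. We work in a small chart where $\frac12I\leq g\leq2I$. Balls $B_r$ and scalar products are Euclidean.

\subsection{An estimate of second moments}

Let $W_y(r)=\phi_y(r)+Cr^2$ with $C$ large, and $R_y(z)=du(z)(z-y)-u(z)$. By (P3), $W_y$ is increasing and uniformly bounded. As $u$ is Lipschitz, $R_y=r\partial_ru-u+O(r^2)$, where $r=d_g(y,\cdot)$. Hence
\begin{equation}\label{eq:weiss}
\int_{B^g_r(y)}R_y^2\leq C\int_0^r\rho^{n+2}\,dW_y(\rho).
\end{equation}

\begin{lemma}\label{lem:moment}
Let $\mu$ be a finite measure on $\Sigma$ with barycenter $\bar y$, and let $a_1\geq\dots\geq a_n$ be the eigenvalues of $\int(y-\bar y)\otimes(y-\bar y)\,d\mu$. There are $r_0$ and $C$, independent of $\mu$, such that for $x\in\Sigma$ and $r\leq r_0$,
\[
a_{k+1}\leq Cr^{-n}\int\!\!\int_0^{2(r+|y-x|)}\rho^{n+2}\,dW_y(\rho)\,d\mu(y).
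\]
\end{lemma}

\begin{proof}
There are $r_0,c>0$ such that for all orthonormal $e_1,\dots,e_{k+1}$, all $x\in\Sigma$ and all $r\leq r_0$,
\[
\sum_{i\leq k+1}\int_{B_r(x)}(\partial_{e_i}u)^2\geq cr^n.
\]
Otherwise (P4) and (P5) produce a global minimizer that is singular at $0$ and invariant in $n-6$ directions near $0$. Its blow-up would be a singular cone with a spine of dimension at least $n-6$.

Now let the $e_i$ be eigenvectors for the $a_i$. Since $R_y(z)$ is affine in $y$,
\[
a_i\,\partial_{e_i}u(z)=-\int\big((y-\bar y)\cdot e_i\big)R_y(z)\,d\mu(y).
\]
The Cauchy-Schwarz inequality gives $a_i(\partial_{e_i}u)^2\leq\int R_y^2\,d\mu(y)$. Sum over $i\leq k+1$, integrate over $B_r(x)$ and use \eqref{eq:weiss}.
\end{proof}

\subsection{Counting singular points by entropy}

\begin{prop}\label{prop:count}
For $0<\delta\leq R\leq r_0$, a $\delta$-separated subset of $\Sigma$ contained in a ball of radius $R$ has at most $C(R/\delta)^k$ points.
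\end{prop}

\begin{proof}
Let $N$ be the number of points and let $X$ be uniformly distributed on them. Let $Z$ be an independent standard Gaussian vector, and let $p_t$ be the density of $X_t=X+\sqrt t\,Z$. Define
\[
I(t)=-\int p_t\log p_t-\frac n2\log t,\qquad S_t=\frac1t\,{\rm Cov}(X\mid X_t),\qquad f(t)=\E\tr S_t\geq0.
\]

\noindent{\bf Step 1: a differential inequality.} Differentiating the Gaussian kernel gives $t\,\nabla^2\log p_t(X_t)=S_t-{\rm Id}$. So the Fisher information
\[
J=\int p_t|\nabla\log p_t|^2=-\int p_t\,\Delta\log p_t
\]
satisfies $tJ=n-f$. Along the heat flow $\partial_tp_t=\frac12\Delta p_t$, the entropy $-\int p_t\log p_t$ has derivative $J/2$, and $J'=-\int p_t|\nabla^2\log p_t|^2$ (see \cite{Vil}). Therefore
\[
-2tI'=f,\qquad tf'=\E\tr S_t^2-f.
\]
Let $s_1\geq\dots\geq s_n\geq0$ be the eigenvalues of $S_t$. Since $2s-s^2\leq\min(1,2s)$,
\begin{equation}\label{eq:ent}
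-t\,(2I+f)'=\E\sum_i(2s_i-s_i^2)\leq k+2n\,\E s_{k+1}.
\end{equation}

\noindent{\bf Step 2: the error is integrable.} Apply Lemma \ref{lem:moment} to the conditional law of $X$ given $X_t$. Take $r=\sqrt t$, and take for $x$ a point of the separated set nearest to $X_t$. Then $|X-x|\leq2|X-X_t|=2\sqrt t\,|Z|$, so for $t\leq R^2$
\[
\E s_{k+1}\leq Ct^{-\frac{n+2}2}\,\E\int_0^{6R}\one_{\rho\leq4\sqrt t(1+|Z|)}\,\rho^{n+2}\,dW_X(\rho).
\]
By Fubini's theorem,
\[
\int_0^{R^2}\E s_{k+1}\,\frac{dt}t\leq C\,\E\Big[(1+|Z|)^{n+2}\int_0^{6R}dW_X\Big]\leq C.
\]

\noindent{\bf Conclusion.} Integrating \eqref{eq:ent} against $dt/t$ gives
\[
2I(\delta^2)\leq2I(R^2)+f(R^2)+2k\log(R/\delta)+C.
\]
Since $X$ lies in a ball of radius $R$, we have $f(R^2)\leq1$. Also $I(R^2)\leq C$, because Gaussians maximize entropy for a given variance. Since the points are $\delta$-separated, $p_{\delta^2}\leq CN^{-1}\delta^{-n}$, and so $I(\delta^2)\geq\log N-C$.
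\end{proof}

\subsection{Proof of Theorem \ref{th:reg}}

Both estimates follow from Proposition \ref{prop:count} and the compactness of $\Sigma$. If $k=0$ the set is finite. If $k\geq1$, let $\mu$ be the restriction of $\Hs^k$ to $\Sigma$, and let
\[
\beta(x,r)^2=\inf_\Pi\ r^{-k-2}\int_{B_r(x)}{\rm dist}(y,\Pi)^2\,d\mu(y),
\]
where $\Pi$ ranges over affine $k$-planes. By Lemma \ref{lem:moment},
\[
\beta(x,r)^2\leq Cr^{-k-n-2}\int_{B_r(x)}\int_0^{4r}\rho^{n+2}\,dW_y(\rho)\,d\mu(y).
\]
Since $\mu(B_r(y))\leq Cr^k$, Fubini's theorem gives $\int\!\int_0^{r_0}\beta^2\,\frac{dr}r\,d\mu\leq C\mu(\Sigma)$. By the theorem of Azzam and Tolsa \cite{AT}, a set of finite $\Hs^k$ measure on which $\int_0^{r_0}\beta^2\frac{dr}r$ is finite almost everywhere is $k$-rectifiable. \qed

\section{Generic regularity}\label{sect:gen}

The proof of Theorem \ref{th:gen} has four steps:
\begin{itemize}
\item remove the volume constraint near the singular set (Section \ref{ssect:pen});
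\item linearize the difference of two nearby minimizers (Section \ref{ssect:lin});
\item prove that almost every member of an ordered family has a small singular set (Section \ref{ssect:mono});
\item produce ordered families from conformal perturbations (Section \ref{ssect:red}).
\end{itemize}
We measure closeness of functions by $d(v,w)=\|v-w\|_{H^1}+\vol(\Om_v\triangle\Om_w)$, for a fixed background metric. With the $C^\infty$ topology on metrics, the set of minimizers is then separable and metrizable.

\subsection{Exact penalization of the volume constraint}\label{ssect:pen}

We write $j(v)=(dv\otimes dv,\ v\,dv,\ v^2,\ \one_{v\neq0})$.

\begin{prop}\label{prop:pen}
Let $(g_0,u_0)$ be a minimizer and $x\in M$. There are an open set $N_0\supset\Sigma(u_0)\cup\{x\}$ and a constant $C$ such that, for every minimizer $(g,u)$ close to $(g_0,u_0)$ and every $v\in H^1(M)$ with $d(v,u_0)$ small,
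\begin{equation}\label{eq:pen}
L(v)\geq L(u)-C\Big(\int_{M\setminus N_0}|j(v)-j(u)|\Big)^2.
\end{equation}
In particular $L(v)\geq L(u)$ if $v=u$ outside $N_0$.
\end{prop}

\begin{proof}
The idea is to restore the volume along a direction in which $L$ is concave. Let $\xi$ be a vector field supported near a regular point of $u_0$, away from $\Sigma(u_0)\cup\{x\}$, whose flow $T_s$ satisfies $\frac d{ds}\vol(T_s\Om_{u_0})=1$ at $s=0$. Let $\chi$ be a cut-off function equal to $1$ near the support of $\xi$ and to $0$ on a neighborhood $N_0$ of $\Sigma(u_0)\cup\{x\}$. For $K>0$ set
\[
v_s=(1+Ks\chi)\,v\circ T_{-s},\qquad F_v(s)=L(v_s),\qquad V_v(s)=\vol(\Om_{v_s}).
\]

We first compute for $(g_0,u_0)$. By stationarity, $b(s):=B(u_0\circ T_{-s})=-s+O(s^2)$, and $b(s)+V_{u_0}(s)=L(u_0)+C_\xi s^2+O(s^3)$. The equation for $u_0$ gives $B((1+\eps\chi)u_0)=\eps^2\int u_0^2|\nabla\chi|^2$. Hence
\begin{align*}
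F_{u_0}(s)&=K^2s^2\int u_0^2|\nabla\chi|^2+(1+Ks)^2b(s)+V_{u_0}(s)\\
&=L(u_0)+\Big(K^2\int u_0^2|\nabla\chi|^2-2K+C_\xi\Big)s^2+O(s^3).
\end{align*}
Choose $K$ with $2K\geq C_\xi+2$, and then $\chi$ with $K^2\int u_0^2|\nabla\chi|^2\leq1$. This is possible because $u_0\leq C\,d_{g_0}(\cdot,\Sigma(u_0))$, the set $\Sigma(u_0)$ has measure zero, and a point has zero capacity.

After a change of variables, $F_v(s)$ and $V_v(s)$ are integrals of $j(v)$ against smooth coefficients, which do not depend on $s$ in $N_0$. So there is $s_0>0$ such that $F_v''\leq-1$ and $V_v'\geq\frac12$ on $[-s_0,s_0]$, whenever $(g,\lambda,v)$ is close to $(g_0,\lambda_0,u_0)$. Choose $s$ in this interval with $V_v(s)=\vol_g(\Om_u)$. By \eqref{eq:min},
\[
L(u)\leq F_v(s)\leq L(v)+sF_v'(0)-\tfrac12s^2\leq L(v)+\tfrac12F_v'(0)^2.
\]
Finally $F_u'(0)=0$, so $|F_v'(0)|\leq C\int_{M\setminus N_0}|j(v)-j(u)|$.
\end{proof}

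\begin{corollary}\label{cor:comp}
\begin{enumerate}
\item There is $r_0>0$ such that every minimizer close to $(g_0,u_0)$ minimizes $L$ in all balls of radius $r_0$.
\item Let $(g_j,u_j)$ be minimizers with $g_j\to g$ and volumes $m_j\to m\in(0,\vol_g(M))$. Then a subsequence converges to a minimizer $(g,u)$ of volume $m$. The convergence is also uniform, the free boundaries converge, and the convergence is smooth up to the boundary away from $\Sigma(u)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Finitely many sets $N_0$ cover $M$, and every small ball $B_r$ lies in one of them. Suppose that $v=u$ outside $B_r$ and $L(v)\leq L(u)$. The Poincar\'e inequality gives $\|v-u\|_{H^1}\leq C(\|u\|_{H^1(B_r)}+r^{n/2})$. So $v$ is close to $u_0$, and $L(v)\geq L(u)$ by \eqref{eq:pen}.

For the second part, the $L^2$-normalized eigenfunctions converge weakly along a subsequence. By (P1) the limit is a minimizer of volume $m$ and the convergence is strong. Since the volumes converge, the positivity sets converge in measure. The multipliers then converge, by the Euler-Lagrange equation, so $d(u_j,u)\to0$. By the first part the constants in (P2) are uniform. This gives uniform convergence and convergence of the free boundaries, and we conclude with (P5).
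\end{proof}

\subsection{Linearization}\label{ssect:lin}

\begin{lemma}\label{lem:lin}
Let $u_j$ and $v_j$ solve \eqref{eq:fb} in an open set $O$, with the same $\lambda_j\to\lambda$, for metrics $g_j\to g$ and $e^{2\sigma_j}g_j$ respectively. Assume that both converge smoothly to a solution $u$ with smooth free boundary in $O$, and that the $\sigma_j$ lie in a fixed finite-dimensional subspace of $C_c^\infty(\Om_u)$. Assume that for some $q>0$, some $\eps_j\to0$ and every compact $K\subset O$,
\[
\|\sigma_j\|+\|v_j-u_j\|_{L^q(K\cap\Om_{u_j}\cap\Om_{v_j})}=O(\eps_j).
\]
Then $u_j$ and $v_j$ extend smoothly across their free boundaries, locally, in such a way that along a subsequence $\sigma_j/\eps_j\to\sigma$ and the difference of the extensions, divided by $\eps_j$, converges smoothly. The limit $\varphi$ solves
\begin{equation}\label{eq:jac}
-\Delta\varphi-\lambda\varphi=P\sigma:=(n-2)\,g(\nabla\sigma,\nabla u)+2\lambda\sigma u\ \text{ in }\Om_u,\qquad
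\partial_\nu\varphi+H\varphi=0\ \text{ on }\partial\Om_u.
\end{equation}
\end{lemma}

\begin{proof}
In the interior, subtract the equation for $u_j$ from
\[
\Delta_{g_j}v_j+(n-2)g_j(\nabla\sigma_j,\nabla v_j)+\lambda_je^{2\sigma_j}v_j=0
\]
and use elliptic estimates. Near the free boundary $\sigma_j=0$, and we use the partial hodograph transform of \cite{KN}. The two transformed functions solve the same quasilinear elliptic equation in a half-ball, with the same oblique boundary condition. Their difference solves a linear oblique problem with smoothly converging coefficients, and its $L^q$ norm is $O(\eps_j)$. The local maximum principle and the Schauder estimates \cite{Lie} bound all its derivatives by $O(\eps_j)$. We extend both functions across the flat boundary by a fixed linear operator and transform back. The free boundary moves by $-\eps_j\varphi\nu+o(\eps_j)$, so linearizing $|\nabla v_j|^2=1$ gives the boundary condition.
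\end{proof}

When $\sigma=0$ we call $\varphi$ a {\it Jacobi field}.

\begin{remark}\label{rk:chain}
Near the free boundary, $\Om_{u_j}\cap\Om_{v_j}$ is a uniformly Lipschitz epigraph. By Harnack chains, a nonnegative solution of $\Delta w+\lambda_jw=0$ in this set grows at most like a fixed negative power of the distance to the boundary. So for small $q>0$, its $L^q$ norm on a compact subset of $O$ is controlled by its values at interior points of the same components.
\end{remark}

\subsection{Ordered families}\label{ssect:mono}

\begin{lemma}\label{lem:growth}
Let $\varphi\geq0$ be a nonzero Jacobi field on a singular cone $U$ (with $\lambda=0$), smooth up to $\Reg(U)$. Let $0<\gamma<\gamma_n$ and let $K\subset\Om_U\cap\Sp^{n-1}$ be compact. Then $\varphi\geq cr^{-\gamma}$ on $rK$ for all $r\leq1$, for some $c>0$.
\end{lemma}

\begin{proof}
By Hopf's lemma $\varphi$ is positive up to $\Reg(U)$. The function $w(s,\theta)=\log\varphi(e^s\theta)$ satisfies
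\[
w_{ss}+(n-2)w_s+w_s^2+\Delta_\theta w+|\nabla_\theta w|^2=0,\qquad\partial_\nu w=-H.
\]
Take a nearly optimal $f$ in the definition of $\Lambda(U)$. Integrating by parts on the sphere,
\[
\int f^2(\Delta_\theta w+|\nabla_\theta w|^2)\geq\int_{\Reg(U)\cap\Sp^{n-1}}Hf^2-\int|\nabla f|^2\geq\gamma(n-2-\gamma).
\]
So $z(s)=\int f^2w_s$ satisfies $z'\leq-(z+\gamma)(z+n-2-\gamma)$. If $z>-\gamma$ at some point, then $z$ would blow up in finite backward time. Hence $z\leq-\gamma$, and $\int f^2w\geq-\gamma s-C$ for $s\leq0$. We conclude with the Harnack inequality up to the regular boundary \cite[Theorem 5.2]{DJS}, which is scale invariant, and the connectedness of $\Om_U$.
\end{proof}

\begin{prop}\label{prop:mono}
Let $(g_t,u_t)$, $t\in\mathcal T\subset\R$, be minimizers with the same eigenvalue. Assume that the metrics agree on an open set $N$ containing every $\Sigma(u_t)$. Assume that for $t'>t$
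\[
u_{t'}-u_t\geq(t'-t)\,\omega_t\quad\text{in }N\cap\Om_{u_t},
\]
where $\omega_t$ is positive and continuous on this set. Then, for $t$ outside a set of measure zero, $\Sigma(u_t)$ is empty if $n<8+\gamma_n$, and has dimension at most $n-8-\gamma_n$ otherwise.
\end{prop}

\begin{proof}
Fix $0<\gamma<\gamma_n$ and $\alpha>n-7$. Say that $u_t$ is {\it $\delta$-conical} at $(x,r)$ if $r\leq\delta^2$, $B_{r/\delta}(x)\subset N$, and $(u_t)_{x,r}$ and its free boundary are within $\delta$ of those of a singular cone on $B_{1/\delta}$. By (P5), such rescalings subconverge to a singular cone as $\delta\to0$, smoothly away from its singular set. Fix $c_0>0$ such that every singular cone exceeds $2c_0$ somewhere on $\Sp^{n-1}$, and put $K_r(t,x)=\partial B_r(x)\cap\{u_t\geq c_0r\}$.

Let $\delta$ be small, depending on $\gamma$ and $\alpha$. By (P4), the set $\{(t,x);\,x\in\Sigma(u_t)\}$ is a countable union of sets $\mathcal S$ with the following properties, for some $r_0,c>0$ depending on $\mathcal S$:
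\begin{itemize}
\item if $(t,x)\in\mathcal S$, then $u_t$ is $\delta$-conical at $(x,r)$ for all $r\leq r_0$, and $\omega_t\geq c$ on $K_{r_0}(t,x)$;
\item the projection $\mathcal S'$ of $\mathcal S$ to $M$ has diameter at most $\delta r_0$.
\end{itemize}

\noindent{\bf Step 1: $\Hs^\alpha(\mathcal S')=0$.} Let $\eta>0$. We claim that for small $\delta$, all $x\in\mathcal S'$ and all $r\leq r_0$, the set $\mathcal S'\cap B_r(x)$ lies within $\eta r$ of an $(n-7)$-plane, in normal coordinates.

Otherwise we obtain in the limit two singular cones $U$ and $V$, and a point $z$ outside the spine of $U$, such that $V(\cdot-z)-U$ has a sign. Blowing down shows that $U$ and $V$ are ordered, so $V=U$. By homogeneity $U(\cdot-sz)-U$ has the same sign for all $s>0$. Thus $\partial_zU$ is a bounded Jacobi field with a sign. It vanishes by Lemma \ref{lem:growth}, which is a contradiction.

So $\mathcal S'\cap B_r(x)$ is covered by $C\eta^{7-n}$ balls of radius $2\eta r$ centered in $\mathcal S'$. Choose $\eta$ with $C\eta^{7-n}(2\eta)^\alpha<1$ and iterate.

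\smallskip
\noindent{\bf Step 2: separation.} Let $(t,x),(t',x')\in\mathcal S$ with $t'>t$. Put $\ell=d_g(x,x')$ and $s(r)=\min_{K_r(t,x)}(u_{t'}-u_t)$. We claim that for small $\delta$, if $\ell/\delta\leq r\leq r_0$, there is $\theta\in[\delta,\frac12]$ with $s(\theta r)\geq\theta^{-\gamma}s(r)$.

Otherwise, as $\delta\to0$, the two rescalings converge to ordered singular cones, hence to the same cone. By Remark \ref{rk:chain} and Lemma \ref{lem:lin}, the differences divided by $s(r)$ converge to a positive Jacobi field. Lemma \ref{lem:growth}, with an exponent in $(\gamma,\gamma_n)$, then gives the inequality for a fixed small $\theta$. This proves the claim.

Iterate the claim from $r_0$ until the first radius $r<\ell/\delta$. Then $r\geq\ell$, and $s(r)\leq Cr$ because $u_{t'}$ is $\delta$-conical at $(x',r)$. Hence $c(t'-t)(r_0/r)^\gamma\leq Cr$, and
\[
|t'-t|\leq C\,d_g(x,x')^{1+\gamma}.
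\]
If $\ell=0$, the same conclusion follows by letting $r\to0$.

\smallskip
\noindent{\bf Conclusion.} Cover $\mathcal S'$ by sets of diameters $d_i$ with $\sum d_i^\alpha$ arbitrarily small. The values of $t$ corresponding to the $i$-th set lie in an interval $I_i$ of length $Cd_i^{1+\gamma}$. If $\alpha\leq1+\gamma$, the values of $t$ occurring in $\mathcal S$ therefore form a null set. Otherwise
\[
\int\sum_{i:\,t\in I_i}d_i^{\alpha-1-\gamma}\,dt\leq C\sum_id_i^\alpha,
\]
so almost every slice of $\mathcal S$ is $\Hs^{\alpha-1-\gamma}$-null. Let $\alpha\to n-7$ and $\gamma\to\gamma_n$.
\end{proof}

\subsection{A finite-dimensional reduction}\label{ssect:red}

Fix a minimizer $(g_0,u_0)$ with $\Sigma=\Sigma(u_0)\neq\emptyset$. Write $\Om=\Om_{u_0}$, and let $P$ be the operator in \eqref{eq:jac} for $u_0$. Shrink the set $N_0$ of Proposition \ref{prop:pen} so that it has small volume. Then $B$ is coercive on $H^1_0(N_0)$.

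Choose a smooth $\eta\leq1$, equal to $1$ near $\Sigma$ and negative outside a compact subset of $N_0$, such that $0$ is a regular value of $\eta|_{\Reg(u_0)}$. For a small regular value $\delta>0$ of $u_0$, and $0\leq\tau<\delta$, define
\[
N^\tau=\{u_0<\delta\eta-\tau\},\qquad N=N^0,\qquad N'=N^{\delta/2},\qquad D=\Om\cap\{u_0>\delta\eta\}.
\]
Then $\Sigma\subset N'\Subset N\Subset N_0$. For small $\delta$ we have $|\nabla u_0|\geq\frac12$ at the points of $\overline\Om\cap\{u_0=\delta\eta\}$ where $\eta$ is not locally equal to $1$. So $D$ is a Lipschitz open set, and $\nabla u_0$ points into $D$ along $\partial D$.

\begin{lemma}\label{lem:P}
The operator $P$ is injective on $C_c^\infty(D)$. If $\psi\in H^1(D)$ is orthogonal in $L^2$ to $P(C_c^\infty(D))$, then $\psi=0$.
\end{lemma}

\begin{proof}
For injectivity, evaluate $P\sigma$ at a maximum of $|\sigma|$. The orthogonality means that $(n-2)g_0(\nabla u_0,\nabla\psi)=n\lambda u_0\psi$ in $D$. Hence $(n-2)\dv(|\psi|\nabla u_0)=2\lambda u_0|\psi|$. The flux of $|\psi|\nabla u_0$ out of $D$ is nonpositive, so $\int_Du_0|\psi|\leq0$.
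\end{proof}

For a finite-dimensional space $X\subset C_c^\infty(D)$, define $\Phi(v)\in X^*$ by $\Phi(v)(\sigma)=\int_Dv\,P\sigma$, and let $e=\Phi(1)$.

\begin{prop}\label{prop:red}
There are a space $X$ with $e\neq0$, numbers $\tau\in(0,\delta)$ and $C$, and a neighborhood $\V$ of $(g_0,u_0)$ with the following property. If $(g,u)$ and $(e^{2\sigma}g,v)$ are minimizers in $\V$ with the same eigenvalue, and $\sigma\in X$, then:
\begin{enumerate}
\item[(a)] $\|\sigma\|+\|v-u\|_{L^1(M\setminus N')}\leq C\,|\Phi(v)-\Phi(u)|$;
\item[(b)] if $\Phi(v)-\Phi(u)=te$ with $t>0$, then $v-u\geq t\,\omega_u$ in $N^\tau\cap\Om_u$, where $\omega_u$ is positive and continuous on this set and depends only on $(g,u)$.
\end{enumerate}
\end{prop}

\begin{proof}
{\bf Step 1: an inequality for differences.} Fix any $X$, and consider a sequence of pairs of minimizers as in the statement, converging to $(g_0,u_0)$. We omit the index and write
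\[
g'=e^{2\sigma}g,\qquad h=v-u,\qquad\eps=\|\sigma\|+\|h\|_{L^1(M\setminus N')}.
\]
We may assume $\eps>0$. Lemma \ref{lem:lin} applies in $M\setminus\overline{N'}$.

Let $\psi$ be one of $h_+$, $-h_-$ and $h$. At each point, $(u+\psi,v-\psi)$ is a permutation of $(u,v)$, so $L_g(u+\psi)+L_g(v-\psi)=L_g(u)+L_g(v)$. Let $\zeta\in H^1_0(N_0\cap\Om_u\cap\Om_v)$ be small. Since $B_g(u,\zeta)=0$,
\[
L_g(u+\psi+\zeta)\leq L_g(u+\psi)+2B_g(\psi,\zeta)+B_g(\zeta).
\]
Apply \eqref{eq:pen} to $u+\psi+\zeta$ as a competitor for $(g,u)$, and to $v-\psi$ as a competitor for $(g',v)$. Adding the two inequalities gives
\begin{equation}\label{eq:swap}
2B_g(\psi,\zeta)+B_g(\zeta)\geq-\mathcal E(\psi),
\end{equation}
where
\[
\mathcal E(\psi)=(L_{g'}-L_g)(v-\psi)-(L_{g'}-L_g)(v)+C\Big(\int_{M\setminus N_0}|j(v)-j(u)|\Big)^2.
\]
This quantity involves only the region $M\setminus N$. Let $(\bar\sigma,\varphi,\bar\psi)$ be the limit there of $(\sigma,h,\psi)/\eps$. Expanding in $\sigma$ and using the trace inequality in $D$, we find
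\begin{equation}\label{eq:E}
\limsup\ \eps^{-2}\mathcal E(\psi)\leq2\int_D\bar\psi\,P\bar\sigma+C\|\varphi\|^2_{H^1(D)},
\end{equation}
with $C$ independent of $X$. The weak form of \eqref{eq:jac} is
\[
Q(\varphi,\zeta):=\int_\Om g_0(\nabla\varphi,\nabla\zeta)-\lambda\varphi\zeta-\int_{\Reg(u_0)}H\varphi\zeta=\int_D\zeta\,P\bar\sigma.
\]
Test it with $\bar\psi$ times a cut-off function equal to $1$ on $D$ and vanishing near $\overline{N'}$. This shows that the right-hand side of \eqref{eq:E} is at most $C\|\varphi\|^2_{H^1(\Om\setminus N')}$, with $C$ independent of $X$. It is also finite, because $\varphi$ is smooth on $\overline D$.

\smallskip
\noindent{\bf Step 2: convergence up to the singular set.} Let $G=N\cap\Om_u\cap\Om_v$, and let $\zeta$ minimize $2B_g(h_+,\zeta)+B_g(\zeta)$ over $H^1_0(G)$. It is small because $h$ is small in $H^1$. The minimum equals $-B_g(\zeta)$, so \eqref{eq:swap} gives $\|\zeta\|^2_{H^1}\leq C\mathcal E(h_+)$.

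The function $w=h_++\zeta$ solves $\Delta w+\lambda w=0$ in $G$, and it is nonnegative by coercivity. As $\Om$ is connected, every component of $N\cap\Om$ meets $N\setminus\overline{N'}$. So Remark \ref{rk:chain} gives, for compact $K\subset N\setminus\Sigma$,
\[
\|h_+\|_{L^q(K\cap G)}\leq C_K\big(\|h\|_{L^1(M\setminus N')}+\mathcal E(h_+)^{1/2}\big),
\]
with $C_K$ independent of $X$. The same argument applies to $h_-$.

Hence Lemma \ref{lem:lin} applies in all of $M\setminus\Sigma$. We call its limits $(\bar\sigma,\varphi)$ {\it tangent pairs} for $X$. They satisfy $\|\bar\sigma\|+\|\varphi\|_{L^1(\Om\setminus N')}=1$. They also satisfy, with constants independent of $X$,
\begin{align}
\|\varphi\|_{L^q(K\cap\Om)}&\leq C_K\|\varphi\|_{H^1(\Om\setminus N')}&&\text{for compact }K\subset N\setminus\Sigma,\label{eq:T1}\\
2B(\varphi,\zeta)+B(\zeta)&\geq-2\int_D\varphi\,P\bar\sigma-C\|\varphi\|^2_{H^1(D)}&&\text{for }\zeta\in C_c^\infty(\Om\cap N_0).\label{eq:T2}
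\end{align}
The second inequality is \eqref{eq:swap} with $\psi=h$ and test function $\eps\zeta$. Both remain true for multiples of tangent pairs. Since $P$ is injective, $\varphi$ does not vanish identically on $\Om\setminus N'$.

\smallskip
\noindent{\bf Step 3: choice of $X$.} Take increasing spaces $X_k$ whose union is $C^1$-dense in $C_c^\infty(D)$. By Lemma \ref{lem:P}, $e\neq0$ for large $k$. Along any sequence $k\to\infty$, let $(\sigma_k,\varphi_k)$ be a multiple of a tangent pair for $X_k$ such that
\[
\Phi(\varphi_k)=t_ke,\qquad\|\varphi_k\|_{H^1(\Om\setminus N')}+|t_k|=1.
\]
By \eqref{eq:T1} and elliptic estimates, a subsequence of $\varphi_k$ converges to some $\varphi$, weakly in $H^1$ away from $\Sigma$, and smoothly on compact subsets of $(\overline\Om\cap N)\setminus\Sigma$. Also $t_k\to t$. Since $\varphi_k-t_k$ is orthogonal to $P(X_k)$, Lemma \ref{lem:P} gives $\varphi=t$ on $D$.

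Let $\theta$ be a cut-off function equal to $1$ outside $N'$ and to $0$ near $\Sigma$. Then
\[
Q(\varphi_k,\theta(\varphi_k-t_k))=\int_D(\varphi_k-t_k)P\sigma_k=0,\qquad Q(\varphi_k,\theta(\varphi-t))=0.
\]
Subtract these identities. The compactness of the Sobolev embedding and of the trace gives $\int\theta|\nabla(\varphi_k-\varphi)|^2\to0$. In particular $\|\varphi\|_{H^1(\Om\setminus N')}+|t|=1$.

Suppose that $t=0$. Then $\|\varphi_k\|_{H^1(D)}\to0$ and $\int\varphi_kP\sigma_k=t_kQ(\varphi_k,\theta)\to0$. By \eqref{eq:T2}, $2B(\varphi,\zeta)+B(\zeta)\geq0$ for all $\zeta\in C_c^\infty(\Om\cap N_0)$, and hence $B(\varphi,\zeta)=0$. So $\Delta\varphi+\lambda\varphi=0$ in all of $\Om$, and $\varphi=0$ on $D$. Unique continuation gives $\varphi=0$, a contradiction.

It follows that there is $c>0$ such that, for all large $k$, every tangent pair for $X_k$ with $\Phi(\varphi)=te$ satisfies $|t|\geq c\|\varphi\|_{H^1(\Om\setminus N')}>0$.

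The limits $\varphi/t$ obtained above are therefore uniformly bounded in $H^1(\Om\setminus N')$. They equal $1$ on $D$ and are Jacobi fields in $N\cap\Om$. They are thus uniformly H\"older continuous near $\partial N\cap\overline\Om$. At the corner on $\Reg(u_0)$, this is seen by multiplying by $e^{Hu_0}$, with $H$ extended smoothly, which gives a Neumann condition. One then reflects across $\Reg(u_0)$ and applies \cite[Theorems 8.25 and 8.27]{GT}.

We fix $\tau$ so that all these limits are at least $\frac34$ on $\partial N^\tau\cap\overline\Om$. The convergence is uniform on that set. So for $X=X_k$ with $k$ large, every tangent pair satisfies
\begin{equation}\label{eq:pos}
\Phi(\varphi)=te\quad\Longrightarrow\quad t\neq0\ \text{ and }\ \varphi/t\geq\tfrac12\ \text{ on }\partial N^\tau\cap\overline\Om.
\end{equation}

\noindent{\bf Step 4: conclusion.} If (a) failed for all $C$ and $\V$, Step 2 would give a tangent pair with $\Phi(\varphi)=0$, contrary to \eqref{eq:pos}. In the situation of (b), $t$ is comparable to $\eps$ by (a). So, after shrinking $\V$, the same argument and \eqref{eq:pos} give
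\[
v-u\geq t/4\quad\text{on }\partial N^\tau\cap\overline{\Om_u}.
\]
In particular $v\geq u$ on $\partial N^\tau$. Inside $N^\tau$, replace $u$ by $\min(u,v)$ and $v$ by $\max(u,v)$. The two metrics agree there, so the sum of the two energies is unchanged. By Proposition \ref{prop:pen} neither energy decreases, so both are unchanged.

By the same proposition, $\max(u,v)$ then minimizes $L$ among nearby functions in $N^\tau$, and so solves the eigenvalue equation where it is positive. Thus $(v-u)_+$ is a nonnegative solution in $N^\tau\cap\Om_u$, and in particular it is superharmonic. As $\Om_u$ is connected, each component of this set has a boundary point in $\partial N^\tau\cap\Om_u$. So $v>u$ in $N^\tau\cap\Om_u$. Moreover $v-u\geq t\,\omega_u$, where $\omega_u>0$ is the harmonic function in this set with boundary values $u/(4\|u\|_\infty)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:gen}}

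Let $\Hs^s_\infty$ be the Hausdorff content for a fixed background metric. Take $s=0$ if $n<8+\gamma_n$, and any $s>n-8-\gamma_n$ otherwise. Fix $a>0$, and call a minimizer {\it bad} if $\Hs^s_\infty(\Sigma(u))\geq a$. By Corollary \ref{cor:comp}, bad minimizers form a closed set. By the same corollary, every closed set of minimizers of volume $m$ projects onto a closed subset of $\mathcal G$.

Fix a bad minimizer $(g_0,u_0)$ of volume $m$, and take $X$, $\tau$ and $\V$ from Proposition \ref{prop:red}. We may assume that $\V$ is closed and that $\Sigma(u)\subset N^\tau$ throughout $\V$. Let $\V'$ be a closed neighborhood of $(g_0,u_0)$ in the interior of $\V$. Let $\mathcal B\subset\mathcal G$ be the closed set of metrics that have a bad minimizer of volume $m$ in $\V'$. We show that $\mathcal B$ has empty interior.

Let $g\in\mathcal B$. By (P1), for $\sigma\in X$ small there is a unique $m(\sigma)$ with $FK(e^{2\sigma}g,m(\sigma))=FK(g,m)$, and $m(\sigma)\to m$ as $\sigma\to0$. Let $\mathcal Z$ be the set of pairs $(\sigma,u)$, with $\sigma$ in a small closed ball of $X$, such that $(e^{2\sigma}g,u)\in\V$ is a bad minimizer of volume $m(\sigma)$. It is compact, and all its elements have the same eigenvalue.

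Consider a line $\{p+te\}$ in $X^*$. For each $t$ such that $p+te\in\Phi(\mathcal Z)$, choose one element of $\mathcal Z$ with this image. By Proposition \ref{prop:red}(b), these elements satisfy the hypotheses of Proposition \ref{prop:mono}. They are all bad, so such $t$ form a null set. By Fubini's theorem, the compact set $\Phi(\mathcal Z)$ has measure zero in $X^*$.

By Proposition \ref{prop:red}(a), $\sigma$ is a Lipschitz function of $\Phi(u)$ on $\mathcal Z$. Since $\dim X=\dim X^*$, the $\sigma$ occurring in $\mathcal Z$ form a null set. Rescaling, we find that for almost every sufficiently small $\sigma$ the metric
\[
\big(m/m(\sigma)\big)^{2/n}e^{2\sigma}g
\]
is not in $\mathcal B$. These metrics are conformal to $g$ and tend to $g$, so $\mathcal B$ has empty interior.

Countably many neighborhoods $\V'$ cover the bad minimizers of volume $m$. So the metrics that have such a minimizer form a closed meager subset of the Baire space $\mathcal G$, which is therefore nowhere dense. Taking $s=0$ and $a=1$ proves the first statement. Taking the union over sequences $s\downarrow n-8-\gamma_n$ and $a\downarrow0$ proves the second. \qed

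\end{document}
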